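\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A short proof of the semi-linearity of the non-linear Fourier transform
of the defocusing NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kappeler, Schaad and Topalov proved that the Birkhoff map of the periodic defocusing NLS
equation differs from the Fourier transform by a map which gains one derivative. We give a
short proof, based on translation symmetry, which needs no higher order spectral asymptotics.
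It applies to all real Sobolev exponents $s\ge 1$.
\end{abstract}

\section{Introduction}
We are concerned with the defocusing non-linear Schr\"odinger (dNLS) equation
\begin{equation}\label{nls}
i\partial_t u=-\partial_x^2u+2|u|^2u,\qquad x\in\mathbb{T}=\R/\Z .
\end{equation}
For $s\ge0$ let $H^s_c:=H^s(\mathbb{T},\C)\times H^s(\mathbb{T},\C)$, and let $\h^s_c$ be the
Hilbert space of pairs $z=(z_1,z_2)$ of complex sequences with finite norm
\[
\|z\|_s:=\Big(\sum_{n\in\Z}\langle n\rangle^{2s}\big(|z_1(n)|^2+|z_2(n)|^2\big)\Big)^{1/2},
\qquad \langle n\rangle:=\max(1,|n|).
\]
The real subspaces $H^s_r$ and $\h^s_r$ consist of the pairs whose second component is the complex
conjugate of the first. With $\hat u(n)=\int_0^1u(x)e^{-2\pi inx}dx$, we normalize the Fourier
transform as
\[
\F:H^s_c\to\h^s_c,\qquad
\varphi=(\varphi_1,\varphi_2)\mapsto\big(-\hat\varphi_1(-n),\,-\hat\varphi_2(n)\big)_{n\in\Z},
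\]
and put $\|\varphi\|_s:=\|\F\varphi\|_s$. Equation \eqref{nls} is Hamiltonian for the Poisson bracket
\[
\{F,G\}=-i\int_0^1\big(\partial_{\varphi_1}F\,\partial_{\varphi_2}G
-\partial_{\varphi_2}F\,\partial_{\varphi_1}G\big)\,dx,\qquad \varphi=(u,\bar u).
\]
Gr\'ebert and Kappeler \cite{GK} constructed a canonical, real analytic diffeomorphism
$\Phi:H^0_r\to\h^0_r$ which turns the dNLS flow into a rotation of each coordinate. It is called the
{\em Birkhoff map} or {\em non-linear Fourier transform}. We call a map {\em bounded} if it sends
bounded sets to bounded sets.

\begin{thm}\label{main}
For every real $s\ge1$, $\Phi-\F$ maps $H^s_r$ into $\h^{s+1}_r$, and
$\Phi-\F:H^s_r\to\h^{s+1}_r$ is real analytic and bounded.
\end{thm}

\noindent For integer $s$ this is the main theorem of Kappeler, Schaad and Topalov
\cite[Theorem 1.1]{KST}. Our argument also covers the inverse map.

\begin{cor}\label{inverse}
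(i) For every $s>0$, the maps $\Phi:H^s_r\to\h^s_r$ and $\Phi^{-1}:\h^s_r\to H^s_r$ are real
analytic and bounded.
(ii) For every $s\ge1$, the map $\Phi^{-1}-\F^{-1}:\h^s_r\to H^{s+1}_r$ is real analytic and bounded.
\end{cor}

\medskip
\noindent{\em Method of proof:} The map $\Phi$ commutes with the translations
$T_x\varphi=\varphi(\cdot+x)$ (Proposition \ref{equivariance}), and we use this twice.
First, an analytic map which commutes with translations and gains a derivative in one Sobolev space
does so in all higher ones (Lemma \ref{lifting}). Hence only $s=1$ has to be treated.
Second, the two components $z_1(n)$, $z_2(n)$ of $\Phi(\varphi)$ rotate in opposite directions under
$T_x$, so both can be read off from their sum. Up to an admissible error this sum is
$2(\tau_n-\mu_n)$, where $\mu_n$ is a Dirichlet eigenvalue and $\tau_n$ is translation invariant
(Lemma \ref{sum}). Thus $z_1(n)$ and $z_2(n)$ are essentially Fourier coefficients of
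$x\mapsto-2\mu_n(T_x\varphi)$, and the derivative of this function is given by first order
perturbation theory (Lemma \ref{dirichlet}). The only external input on $\Phi$ is its construction
for $L^2$ potentials in \cite{GK}, recalled in Theorem \ref{GK}.

\medskip
\noindent{\em Related work:} Semi-linearity was first proved for the KdV equation, near zero by Kuksin
and Perelman \cite{KuPe} and globally in \cite{KST1}. The proof for dNLS in \cite{KST} rests on the
companion paper \cite{KST2}, where WKB solutions of every order are used to obtain sharp asymptotics
of the periodic and Dirichlet eigenvalues and of the anti-trace of the Floquet matrix. These are
combined with a new formula for the coordinates and with estimates of infinite products. We use no
result of \cite{KST} or \cite{KST2}. Maspero \cite{Ma} obtained one-smoothing for real $s\ge1$ near
the zero potential, for a Birkhoff map built by the method of \cite{KuPe}. For $s\ge1$, Corollary
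\ref{inverse}(i) is in \cite{KST}, and so is part (ii) for integer $s$; both rely there on the
estimates of Molnar \cite{Mo}.

Several of our tools have earlier sources. Lemma \ref{lifting} is a variant of the ``no loss, no
gain'' principle of Ebin and Marsden \cite{EM}; see Bruveris \cite{Br} for a general version.
The action of translations on Birkhoff coordinates is known (it is used in \cite{Ch}, for instance),
and we include a proof. Following Dirichlet eigenvalues under translation, and parametrizing a gap by
an angle, are classical devices for Hill's operator \cite{MT,Tr}. The change of unknowns in Lemma
\ref{solutions} is the first step of the WKB method. Lemma \ref{sum} is a weaker substitute for
Theorem 2.2 of \cite{KST} and the lemmas in Section 3 of that paper, and its last step sums the
angles $\beta_{n,k}$ as is done there.

\section{Birkhoff map}
In this section we recall the definition of $\Phi$, show that it commutes with translations, and
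derive a regularity lemma from this symmetry.

For $\varphi\in H^0_c$, the eigenvalue equation $L(\varphi)g=\lambda g$ of the Zakharov-Shabat operator
\[
L(\varphi)=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x
+\begin{pmatrix}0&\varphi_1\\ \varphi_2&0\end{pmatrix}
\]
is the system
\begin{equation}\label{ZS}
g_1'=-i\lambda g_1+i\varphi_1g_2,\qquad g_2'=i\lambda g_2-i\varphi_2g_1 .
\end{equation}
Let $M(x,\lambda)$ be its fundamental matrix, with $M(0,\lambda)=\mathrm{Id}$. Put
$\Delta(\lambda):=\operatorname{tr}M(1,\lambda)$ and $\dot\Delta:=\partial_\lambda\Delta$.
The periodic eigenvalues $\lambda_n^\pm$, $n\in\Z$, are the zeros of $\Delta^2-4$. The Dirichlet
eigenvalues $\mu_n$ belong to the boundary conditions $g_1(0)=g_2(0)$, $g_1(1)=g_2(1)$. Both sequences
are ordered lexicographically and numbered so that $\lambda_n^\pm,\mu_n=n\pi+o(1)$. Set
\[
\tau_n:=\tfrac12(\lambda_n^++\lambda_n^-),\qquad \gamma_n:=\lambda_n^+-\lambda_n^-,\qquad
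\rho_n:=|\gamma_n|+|\mu_n-\tau_n| .
\]
Let $G_n$ be the segment $[\lambda_n^-,\lambda_n^+]$ and $D_n$ the disc $|\lambda-n\pi|<\pi/4$.
Denote by $w_n(\lambda)$ the square root of $(\lambda_n^+-\lambda)(\lambda_n^--\lambda)$ on
$\C\setminus G_n$ which behaves like $-\lambda$ at infinity. The canonical root of $\Delta^2-4$ is
$\sqrt[c]{\Delta^2-4}:=2i\prod_{k\in\Z}w_k/\pi_k$, where $\pi_k=k\pi$ for $k\ne0$ and $\pi_0=1$.
Finally, $\Gamma_n$ is a counterclockwise contour around $G_n$ and close to it, and $\ell^2_n$ stands
for the $n$th term of a square summable sequence.

The following facts are from \cite{GK}: see Sections 5, 6 and 12--16 and Theorems 17.2 and 20.2 there.
They are also summarized in \cite[Section 2]{KST}.

\begin{thm}[\cite{GK}]\label{GK}
The map $\Phi$ extends to an analytic map $W\to\h^0_c$, $\varphi\mapsto(z_1,z_2)$, on a neighborhood
$W$ of $H^0_r$ in $H^0_c$. It has the following properties, in which all estimates and all thresholds
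for $|n|$ are locally uniform on $W$.
\begin{itemize}
\item[(B1)] $\Phi:H^0_r\to\h^0_r$ is a real analytic diffeomorphism with $\Phi(0)=0$ and
$d_0\Phi=\F$. One has $\{z_1(n),z_2(n)\}=-i$, and all other brackets of coordinates are zero.
\item[(B2)] $\tau_n$, $\gamma_n^2$ and $\mu_n$ are analytic on $W$, and $\rho_n=\ell^2_n$. For large
$|n|$, $D_n$ contains $G_n$ and $\mu_n$, and $\sqrt[c]{\Delta^2-4}/w_n$ is analytic and without zeros
on $D_n$.
\item[(B3)] There are analytic functions $\xi_n$ on $W$, positive on $H^0_r$, such that the actions
$I_n:=z_1(n)z_2(n)$ satisfy
\[
I_n=\frac{\xi_n^2\gamma_n^2}{4}
=\frac1\pi\int_{\Gamma_n}\frac{(\lambda-\tau_n)\dot\Delta(\lambda)}{\sqrt[c]{\Delta^2(\lambda)-4}}\,d\lambda .
\]
\item[(B4)] If $\gamma_n\ne0$, then
\[
z_1(n)=\xi_n\frac{\gamma_n}{2}e^{-i(\beta_{n,n}+\beta_n)},\qquad
z_2(n)=\xi_n\frac{\gamma_n}{2}e^{i(\beta_{n,n}+\beta_n)},
\]
where $\beta_n=\sum_{k\ne n}\beta_{n,k}$ and $\beta_{n,k}=O(\rho_k/|n-k|)$ for $k\neq n$.
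\item[(B5)] For large $|n|$ there is an analytic function $\zeta_n=O(1)$ on $D_n$ such that
\[
\int_{\Gamma_n}\frac{i\zeta_n}{w_n}\,d\lambda=2\pi
\qquad\text{and, if $\gamma_n\ne0$,}\qquad
\beta_{n,n}=\pm\int_{\lambda_n^-}^{\mu_n}\frac{i\zeta_n}{w_n}\,d\lambda\pmod{2\pi}.
\]
The path is any path in $D_n$ which avoids $G_n$ except at its end points.
\end{itemize}
\end{thm}

\noindent The formula for $I_n$ is usually written with $\lambda$ in place of $\lambda-\tau_n$. This
makes no difference, as $\dot\Delta/\sqrt[c]{\Delta^2-4}$ has integral zero over $\Gamma_n$. The sign
in (B5) is specified in \cite{GK}, but it will not matter here.

Let $T_x\varphi:=\varphi(\cdot+x)$, and let $T_x$ act on sequences by
\[
T_x(z_1,z_2):=\big(e^{-2\pi inx}z_1(n),\,e^{2\pi inx}z_2(n)\big)_{n\in\Z},
\]
so that $\F\circ T_x=T_x\circ\F$. Translating $\varphi$ conjugates the matrix $M(1,\lambda)$.
Therefore $\Delta$, $\tau_n$ and $I_n$ are translation invariant.

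\begin{prop}\label{equivariance}
For all $x\in\R$ one has $\Phi\circ T_x=T_x\circ\Phi$ on $H^0_r$.
\end{prop}
\begin{proof}
Fix $n$. The set $\{I_n\ne0\}\subseteq H^0_r$ is translation invariant, and it is connected by (B1).
On it define $c_x:=(z_1(n)\circ T_x)/z_1(n)$. We have $\{z_1(n),I_k\}=-i\delta_{nk}z_1(n)$, and
$z_1(n)\circ T_x$ satisfies the same relation because $T_x$ preserves the bracket and $I_k$.
Hence $\{c_x,I_k\}=0$ for all $k$. In other words, $c_x\circ\Phi^{-1}$ is unchanged when one
coordinate is rotated. By continuity, $c_x$ depends only on the actions, and so
\[
c_{x+y}=(c_x\circ T_y)\,c_y=c_x\,c_y,\qquad c_1=1 .
\]
As $c_x(\varphi)$ is continuous in $(x,\varphi)$, it equals $e^{2\pi ijx}$ with an integer $j$
independent of $\varphi$. Thus $z_1(n)\circ T_x=e^{2\pi ijx}z_1(n)$ on all of $H^0_r$, since both sides
vanish where $I_n=0$. Differentiating at $\varphi=0$ and using $d_0\Phi=\F$ gives $j=-n$. The identity
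for $z_2(n)$ is the complex conjugate one.
\end{proof}

Let $K$ be a closed ball centered at $0$ in $H^p_r$, for some $p>0$. It is a compact subset of
$H^0_c$. For $\varepsilon,A>0$ and $s\ge0$ put
\[
V_\varepsilon:=\{\varphi\in H^0_c\,|\,\operatorname{dist}_{H^0_c}(\varphi,K)<\varepsilon\},\qquad
V_\varepsilon(s,A):=\{\varphi\in V_\varepsilon\cap H^s_c\,|\,\|\varphi\|_s<A\}.
\]
These sets are convex, translation invariant and contain $0$. They are open in $H^0_c$ and in $H^s_c$,
respectively.

Consider an analytic map $\Psi$ from a neighborhood of $H^0_r$ in $H^0_c$ to $\h^0_c$ which commutes
with translations on $H^0_r$. For small $\varepsilon$ it is defined and bounded on $V_\varepsilon$, by
compactness, and it commutes with translations there, by the identity theorem. We say that $\Psi$ is of
{\em type $(s,m)$ near $K$}, with $s,m\ge0$, if for some such $\varepsilon$ and every $A$ the set
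$\Psi(V_\varepsilon(s,A))$ is bounded in $\h^m_c$. In that case
$\Psi:V_\varepsilon\cap H^s_c\to\h^m_c$ is analytic, because it is locally bounded and has analytic
components \cite[Theorem A.5]{GK}. Every $\Psi$ as above is of type $(0,0)$.

\begin{lem}\label{lifting}
If $\Psi$ is of type $(s,m)$ near $K$, then it is of type $(s+\sigma,m+\sigma)$ near $K$ for every
$\sigma>0$.
\end{lem}
\begin{proof}
By iteration we may assume $\sigma<1$. The $H^s_c$-ball of radius $\varepsilon/2$ around any point of
$V_{\varepsilon/2}(s,A)$ lies in $V_\varepsilon(s,A+\varepsilon)$. By Cauchy's estimate, $\Psi$ is
therefore a Lipschitz map from the convex set $V_{\varepsilon/2}(s,A)$ to $\h^m_c$. For
$\varphi\in V_{\varepsilon/2}(s+\sigma,A)$ we get
\[
\|T_x\Psi(\varphi)-\Psi(\varphi)\|_m^2=\|\Psi(T_x\varphi)-\Psi(\varphi)\|_m^2
\le C\,\|T_x\varphi-\varphi\|_s^2 .
\]
Integrate this over $\R$ against $|x|^{-1-2\sigma}dx$. Since
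\[
\int_\R|e^{2\pi inx}-1|^2\,|x|^{-1-2\sigma}\,dx=\kappa_\sigma|n|^{2\sigma}
\quad\text{with}\quad 0<\kappa_\sigma<\infty,
\]
we obtain
$\|\Psi(\varphi)\|_{m+\sigma}^2\le\|\Psi(\varphi)\|_m^2+C\|\varphi\|_{s+\sigma}^2$.
\end{proof}

\section{Proofs of the main results}
Let $K$ be a closed ball centered at $0$ in $H^1_r$. By Proposition \ref{equivariance} and Lemma
\ref{lifting}, $\Phi$ is of type $(1,1)$ near $K$. Fix $\varepsilon$ so small that this holds on
$V_\varepsilon$ and that the estimates of Theorem \ref{GK} are uniform on $V_\varepsilon$. Let $A>0$ be
arbitrary and put $\B:=V_\varepsilon(1,A)$.

In what follows, all estimates are uniform in $\varphi\in\B$ and $|n|\ge n_0$, where $n_0$ is large
and depends only on $\B$. In particular, $\ell^2_n$ denotes a sequence whose $\ell^2$-norm is bounded
on $\B$. In this notation,
\begin{equation}\label{h1}
|z_1(n)|+|z_2(n)|=\ell^2_n/|n| .
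\end{equation}
Note also that $\sup_x|\varphi(x)|$ is bounded on $\B$.

\begin{lem}\label{solutions}
Let $\lambda\in D_n$, and let $g$ solve \eqref{ZS} with $|g(0)|\le2$. Then $g=O(1)$ on $[0,1]$, and
\[
v_1:=e^{i\lambda x}\Big(g_1-\frac{\varphi_1g_2}{2\lambda}\Big),\qquad
v_2:=e^{-i\lambda x}\Big(g_2-\frac{\varphi_2g_1}{2\lambda}\Big)
\]
satisfy $\|v_j-g_j(0)\|_{H^1[0,1]}=O(1/n)$. Moreover, $\Delta(\lambda)=2\cos\lambda+O(1/n)$ on $D_n$,
and $\lambda_n^\pm,\mu_n=n\pi+O(1/n)$.
\end{lem}
\begin{proof}
As $|\operatorname{Im}\lambda|<1$, \eqref{ZS} gives $(|g|^2)'\le C|g|^2$, so $g=O(1)$. It also gives
\[
v_1'=\frac{e^{i\lambda x}}{2\lambda}\big(i\varphi_1\varphi_2g_1-\varphi_1'g_2\big),\qquad
v_2'=-\frac{e^{-i\lambda x}}{2\lambda}\big(i\varphi_1\varphi_2g_2+\varphi_2'g_1\big),
\]
which proves the estimate of $v_j$. Consequently
\[
M(1,\lambda)=\operatorname{diag}(e^{-i\lambda},e^{i\lambda})+O(1/n),
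\]
and the estimate of $\Delta$ follows. At $\lambda=\lambda_n^\pm$ this matrix has an eigenvalue $1$ or
$-1$, and at $\lambda=\mu_n$ it maps $(1,1)$ to a vector with equal components. In either case
$\sin\lambda=O(1/n)$, which on $D_n$ means $\lambda=n\pi+O(1/n)$.
\end{proof}

Next we differentiate the Dirichlet eigenvalues in the direction of translation.

\begin{lem}\label{dirichlet}
On $\B$ one has
$\;2\,d_\varphi\mu_n[\varphi']=\widehat{\varphi_1'}(-n)+\widehat{\varphi_2'}(n)+\ell^2_n/n$.
\end{lem}
\begin{proof}
Let $g$ be the eigenfunction for $\mu_n$ with $g(0)=(1,1)$. Under the Dirichlet conditions,
$L(\varphi)$ is symmetric for the bilinear form $\int_0^1(f_1g_2+f_2g_1)\,dx$. Differentiating
$L(\varphi)g=\mu_ng$ with respect to $\varphi$ and pairing with $g$ thus gives the usual formula
\begin{equation}\label{gradient}
2\,d_\varphi\mu_n[\varphi']\int_0^1g_1g_2\,dx=\int_0^1\big(\varphi_1'g_2^2+\varphi_2'g_1^2\big)\,dx .
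\end{equation}
By Lemma \ref{solutions}, $g_1g_2=1+O(1/n)$. Squaring the definitions of $v_1$ and $v_2$, we find
\begin{align*}
g_1^2&=e^{-2\pi inx}(1+q_1)+\varphi_1/\mu_n+O(1/n^2),& q_1&:=e^{-2i(\mu_n-n\pi)x}v_1^2-1,\\
g_2^2&=e^{2\pi inx}(1+q_2)+\varphi_2/\mu_n+O(1/n^2),& q_2&:=e^{2i(\mu_n-n\pi)x}v_2^2-1.
\end{align*}
Here $\|q_j\|_{H^1[0,1]}=O(1/n)$, since $H^1[0,1]$ is an algebra. Insert these expressions into
\eqref{gradient}. The terms $\varphi_j/\mu_n$ contribute $\mu_n^{-1}\int_0^1(\varphi_1\varphi_2)'dx=0$.
For the term with $q_2$, put $F_n(y):=\int_y^1\varphi_1'e^{2\pi inx}dx$. Then
\[
\Big|\int_0^1\varphi_1'e^{2\pi inx}q_2\,dx\Big|
=\Big|q_2(0)F_n(0)+\int_0^1q_2'F_n\,dy\Big|
\le\frac{C}{|n|}\big(|F_n(0)|+\|F_n\|_{L^2}\big).
\]
This is $\ell^2_n/|n|$, because $\sum_n|F_n(y)|^2\le\|\varphi_1'\|_{L^2}^2$ for each $y$ by Bessel's
inequality. The term with $q_1$ is estimated in the same way. So the right side of \eqref{gradient} is
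$\widehat{\varphi_1'}(-n)+\widehat{\varphi_2'}(n)+\ell^2_n/n$. Dividing by
$\int_0^1g_1g_2\,dx=1+O(1/n)$ gives the claim.
\end{proof}

The last lemma relates the Dirichlet eigenvalues to the Birkhoff coordinates.

\begin{lem}\label{sum}
On $\B$ one has $\;z_1(n)+z_2(n)=2(\tau_n-\mu_n)+\ell^2_n/n^2$.
\end{lem}
\begin{proof}
By (B1), the analytic function $I_n$ does not vanish identically on $\B$. Hence the potentials with
$\gamma_n\ne0$ are dense in $\B$, and an inequality between continuous functions of $\varphi$ needs to
be checked only for them. So let $\gamma_n\ne0$ and substitute
\[
\lambda(t):=\tau_n-\frac{\gamma_n}{2}\cos t,\qquad t\in\C .
\]
Then $w_n^2=-(\gamma_n^2/4)\sin^2t$, and hence $i\,d\lambda/w_n=\pm dt$. In particular, for $f$
analytic near $G_n$,
\begin{equation}\label{period}
\int_{\Gamma_n}\frac{if}{w_n}\,d\lambda=\int_0^{2\pi}f(\lambda(t))\,dt ,
\end{equation}
where the sign is found by taking $f=1$. By Lemma \ref{solutions}, $\rho_n=O(1/n)$.

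\smallskip
{\em Step 1: the factor $\xi_n$.}
By (B2), $f:=-iw_n\dot\Delta/\sqrt[c]{\Delta^2-4}$ is analytic on $D_n$. On the circle
$|\lambda-n\pi|=\pi/8$, Lemma \ref{solutions} and Cauchy's estimate give
$\dot\Delta=-2\sin\lambda+O(1/n)$ and
\[
f^2=\frac{w_n^2\,\dot\Delta^2}{4-\Delta^2}=(\lambda-n\pi)^2\big(1+O(1/n)\big).
\]
So $f=\pm(\lambda-n\pi)+O(1/n)$ on the circle, with a constant sign, and by Cauchy's estimate
$f'=\pm1+O(1/n)$ on $G_n$. Using (B3), \eqref{period} and $\int_0^{2\pi}\cos t\,dt=0$, we get
\[
I_n=\frac1\pi\int_0^{2\pi}\big(\lambda(t)-\tau_n\big)\big(f(\lambda(t))-f(\tau_n)\big)\,dt
=\frac{\gamma_n^2}{4}\big(\pm1+O(1/n)\big).
\]
Thus $\xi_n^4=1+O(1/n)$ on $\B$. Since $\xi_n$ is continuous on the connected set $\B$ and positive
at $0$, it follows that $\xi_n=1+O(1/n)$.

\smallskip
{\em Step 2: the angle $\beta_{n,n}$.}
Choose $\vartheta\in\C$ with $\lambda(\vartheta)=\mu_n$ and $|\operatorname{Re}\vartheta|\le\pi$, and
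put $y:=|\operatorname{Im}\vartheta|$. From $\gamma_n\cos\vartheta=2(\tau_n-\mu_n)$ and
$\sinh y\le|\cos\vartheta|\le\cosh y$ we obtain
\begin{equation}\label{size}
\tfrac23\rho_n\le|\gamma_n|\cosh y
=\Big|\frac{\gamma_n}{2}e^{-i\vartheta}\Big|+\Big|\frac{\gamma_n}{2}e^{i\vartheta}\Big|\le2\rho_n .
\end{equation}
The image of the segment $[0,\vartheta]$ under $\lambda(t)$ stays within distance $\rho_n$ of $\tau_n$.
It is an allowed path in (B5), or a limit of such paths if $y=0$. After replacing $\vartheta$ by
$-\vartheta$ if necessary, we thus have
\[
\beta_{n,n}=\int_0^\vartheta\zeta_n(\lambda(t))\,dt\pmod{2\pi}.
\]
By (B5) and \eqref{period}, $\zeta_n(\lambda(t))$ has mean value $1$ on $[0,2\pi]$. By Cauchy's
estimate, $\zeta_n'=O(1)$ for $|\lambda-n\pi|\le\pi/8$. Hence
$|\zeta_n(\lambda(t))-1|\le C|\gamma_n|\cosh(\operatorname{Im}t)$ on $[0,\vartheta]$, and
\begin{align*}
\Big|\int_0^\vartheta\zeta_n(\lambda(t))\,dt-\vartheta\Big|
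&\le C|\gamma_n|(\pi+y)\int_0^1\cosh(ay)\,da\\
&\le C|\gamma_n|(\pi\cosh y+\sinh y)=O(\rho_n)=O(1/n).
\end{align*}
Together with (B4) and Step 1, this yields
\begin{equation}\label{polar}
z_1(n)=\frac{\gamma_n}{2}e^{-i\vartheta}e^{-i\beta_n}\big(1+O(1/n)\big),\qquad
z_2(n)=\frac{\gamma_n}{2}e^{i\vartheta}e^{i\beta_n}\big(1+O(1/n)\big).
\end{equation}

\smallskip
{\em Step 3: the angle $\beta_n$.}
By (B2), (B4) and the Cauchy-Schwarz inequality, $\beta_n=O(1)$. So \eqref{size} and \eqref{polar}
imply $\rho_n\le C(|z_1(n)|+|z_2(n)|)$, and by density this holds on all of $\B$. By \eqref{h1}, and by
(B2) for $|k|<n_0$, the sum $\sum_k\langle k\rangle^2\rho_k^2$ is bounded on $\B$. Using
$|n|\le|n-k|+|k|$ and Cauchy-Schwarz once more,
\[
|n\beta_n|\le C\sum_{k\ne n}\Big(\rho_k+\frac{|k|\rho_k}{|n-k|}\Big)=O(1).
\]
Hence the factors $e^{\pm i\beta_n}$ in \eqref{polar} are $1+O(1/n)$. Adding the two formulas and using
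\eqref{size}, we arrive at
\[
|z_1(n)+z_2(n)-2(\tau_n-\mu_n)|\le C\rho_n/|n| .
\]
This inequality extends to all of $\B$ by density, and its right side is $\ell^2_n/n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $R=(R_1,R_2):=\Phi-\F$ and define on $\B$
\[
\nu_n:=2(\tau_n-\mu_n)+\hat\varphi_1(-n)+\hat\varphi_2(n),\qquad
e_n:=R_1(n)+R_2(n)-\nu_n .
\]
By Lemma \ref{sum}, $e_n=\ell^2_n/n^2$. For $\varphi\in\B$, the curve $x\mapsto T_x\varphi$ stays in
$\B$. It is $C^1$ in $H^0_c$, with derivative $(T_x\varphi)'$, and $\tau_n$ is constant along it.
So Lemma \ref{dirichlet}, applied at $T_x\varphi$, shows that
$\partial_x\nu_n(T_x\varphi)=\ell^2_n/n$, uniformly in $x$.

Since $R$ commutes with translations on $V_\varepsilon$, the components of $R(\varphi)$ satisfy
\[
e^{-2\pi inx}R_1(n)+e^{2\pi inx}R_2(n)=\nu_n(T_x\varphi)+e_n(T_x\varphi).
\]
Thus $R_1(n)$ and $R_2(n)$ are the Fourier coefficients of index $-n$ and $n$ of the right side.
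Integrating by parts in the term with $\nu_n$, we get for $j=1,2$
\[
n^2|R_j(n)|\le\int_0^1\Big(\big|n\,\partial_x\nu_n(T_x\varphi)\big|+\big|n^2e_n(T_x\varphi)\big|\Big)\,dx .
\]
The integrand is bounded in $\ell^2$, uniformly in $x$ and $\varphi\in\B$, and hence so is the left
side. The finitely many components with $|n|<n_0$ are bounded because $R$ is of type $(0,0)$.
Therefore $R(\B)$ is bounded in $\h^2_c$. As $A$ was arbitrary, $R$ is of type $(1,2)$ near $K$.

By Lemma \ref{lifting}, $R$ is of type $(s,s+1)$ near $K$ for every $s\ge1$. So, for some
$\varepsilon'>0$, the map $R:V_{\varepsilon'}\cap H^s_c\to\h^{s+1}_c$ is analytic and bounded.
Every bounded subset of $H^s_r$ lies in some ball $K$ of $H^1_r$, and $R$ maps $H^0_r$ into $\h^0_r$.
The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{inverse}]
(i) By (B1) and Proposition \ref{equivariance}, both $\Phi$ and $\F\circ\Phi^{-1}\circ\F$ extend
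analytically to a complex neighborhood of $H^0_r$ and commute with translations on $H^0_r$. By Lemma
\ref{lifting} they are of type $(s,s)$ near every closed ball centered at $0$ in $H^s_r$.

(ii) As in \cite{KST}, write $\Phi^{-1}-\F^{-1}=-\F^{-1}\circ(\Phi-\F)\circ\Phi^{-1}$. Now apply (i) and
Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} M. Bruveris: {\em Regularity of maps between Sobolev spaces}, arXiv:1602.06558

\bibitem{Ch} X. Chen: {\em Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation
on the square torus}, arXiv:2611.24906

\bibitem{EM} D. Ebin, J. Marsden: {\em Groups of diffeomorphisms and the motion of an incompressible
fluid}, Ann. of Math., {\bf 92} (1970), 102--163

\bibitem{GK} B. Gr\'ebert, T. Kappeler: {\em The defocusing NLS equation and its normal form},
European Mathematical Society, Z\"urich, 2014

\bibitem{KST1} T. Kappeler, B. Schaad, P. Topalov: {\em Qualitative features of periodic solutions of
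KdV}, Comm. Partial Differential Equations, {\bf 38} (2013), 1626--1673

\bibitem{KST2} T. Kappeler, B. Schaad, P. Topalov: {\em Asymptotics of spectral quantities of
Zakharov-Shabat operators}, arXiv:1503.04850

\bibitem{KST} T. Kappeler, B. Schaad, P. Topalov: {\em Semi-linearity of the non-linear Fourier
transform of the defocusing NLS equation}, arXiv:1505.04455

\bibitem{KuPe} S. Kuksin, G. Perelman: {\em Vey theorem in infinite dimensions and its application to
KdV}, Discrete Contin. Dyn. Syst., {\bf 27} (2010), 1--24

\bibitem{Ma} A. Maspero: {\em Tame majorant analyticity for the Birkhoff map of the defocusing
nonlinear Schr\"odinger equation on the circle}, Nonlinearity, {\bf 31} (2018), 1981--2030

\bibitem{MT} H. McKean, E. Trubowitz: {\em Hill's operator and hyperelliptic function theory in the
presence of infinitely many branch points}, Comm. Pure Appl. Math., {\bf 29} (1976), 143--226

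\bibitem{Mo} J.-C. Molnar: {\em New estimates of the nonlinear Fourier transform for the defocusing NLS
equation}, Int. Math. Res. Notices, doi:10.1093/imrn/rnu208, arXiv:1403.1369

\bibitem{Tr} E. Trubowitz: {\em The inverse problem for periodic potentials}, Comm. Pure Appl. Math.,
{\bf 30} (1977), 321--337

\end{thebibliography}
\end{document}
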